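\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\grp}[1]{\mathbf{#1}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the degrees of local intertwining periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the intertwining periods of an arbitrary $p$-adic reductive symmetric space, evaluated on vectors of level $\varpi^n$, are rational functions of degree $O(n)$, uniformly in the inducing representation. The linear order is optimal. The result follows from a degree bound for general zeta integrals of matrix coefficients over semialgebraic sets. We also obtain linear bounds for the level of test vectors, for the support of relatively cuspidal matrix coefficients, and for the degrees of the factors in scalar functional equations of intertwining periods.
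\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field of order $q$. Let $\theta$ be an $F$-involution of a connected reductive $F$-group $\grp{G}$, put $G=\grp{G}(F)$, and let $H$ be a group between $(\grp{G}^\theta)^\circ(F)$ and $\grp{G}^\theta(F)$. We call $(G,H)$ a symmetric pair. Fix a special maximal compact subgroup $K_0$ of $G$, with principal congruence subgroups $K_n$.

Let $\grp{P}=\grp{M}\grp{U}$ be a parabolic subgroup. For $u\in G$ put $\theta_u(g)=u\theta(u^{-1}gu)u^{-1}$, and call $u$ admissible if $\theta_u(\grp{M})=\grp{M}$. In this case $M$ and $M_u=M\cap uHu^{-1}$ form a symmetric pair. Let $\chi_1,\dots,\chi_r$ be a basis of the lattice of $F$-rational characters of $\grp{M}$ that are inverted by $\theta_u$. For $s\in\C^r$ write $\abs{\chi}^s=\prod_i\abs{\chi_i}^{s_i}$ and $z=(q^{-s_1},\dots,q^{-s_r})$.

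For an irreducible smooth complex representation $\sigma$ of $M$, let $I(\sigma)$ be the representation of $K_0$ smoothly induced from $\sigma|_{P\cap K_0}$. Each $\varphi\in I(\sigma)$ extends to $G$ by
\[
\varphi_s(pk)=\delta_P(p)^{1/2}\abs{\chi(p)}^s\sigma(p)\varphi(k),\qquad p\in P,\ k\in K_0 .
\]
Let $\eta$ be a smooth character of $H$. Put $\eta^u(m)=\eta(u^{-1}mu)$, and let $\delta_u$ be the restriction of $\delta_{P^{\theta_u}}\delta_P^{-1/2}$ to $M_u$. The \emph{intertwining period} attached to $\ell\in\Hom_{M_u}(\sigma,\delta_u\eta^u)$ is
\begin{equation}\label{EqPeriod}
J(\varphi,\ell,s)=\int_{(H\cap u^{-1}Pu)\bs H}\eta(h)^{-1}\ell(\varphi_s(uh))\,dh .
\end{equation}
The integral converges absolutely for $s$ in a non-empty open set and continues to a rational function of $z$. In this generality the result is due to Chen and Matringe \cite{CM}, following Blanc--Delorme \cite{BD} for open orbits and Matringe--Offen--Yang \cite{MOY}. Explicit denominators are also given in \cite{CM}.

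Our subject is the numerators, which depend on $\varphi$. The \emph{degree} of a Laurent polynomial in $z$ will mean the largest absolute value of an exponent occurring in it.

\begin{definition}
The pair $(G,H)$ has \emph{linear degree growth} if for every $\grp{P}$ and every admissible $u$ there is a constant $C$ with the following property. For all $\sigma$ and $\eta$ there is a non-zero Laurent polynomial $D$ of degree at most $C$ such that $D(z)J(\varphi,\ell,s)$ is a Laurent polynomial of degree at most $Cn$, for all $\ell$, all $n\ge1$ with $\eta|_{H\cap K_n}=1$, and all $\varphi\in I(\sigma)^{K_n}$.
\end{definition}

The essential point is that $C$ does not depend on $\sigma$.

For the pair $(G\times G,G)$ the periods \eqref{EqPeriod} are the matrix coefficients of the standard intertwining operators. In that case the linear bound was conjectured by Finis, Lapid and M\"uller, who proved it for $\GL(n)$ \cite{FLM}. Finis and Lapid \cite{FL} reduced it in general to a bound for the support of supercuspidal matrix coefficients. That bound was recently proved for all groups by Glazer, Lapid, Mao and Shusterman \cite{GLMS}. For general symmetric pairs we know of no earlier bound on the numerators that is uniform in $\sigma$, nor of a printed formulation of the corresponding conjecture.

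We show that every symmetric pair has linear degree growth (Theorem \ref{TheoremMain} below). There is no condition on the residual characteristic, on the admissible orbit, or on $\sigma$. We deduce this from a bound for integrals of ordinary matrix coefficients along arbitrary semialgebraic maps (Theorem \ref{TheoremZeta}). In the last section we bound the level of test vectors and the support of relatively cuspidal coefficients (Corollary \ref{CorTest}), and the degrees of the factors in scalar functional equations (Corollary \ref{CorGamma}). The field $F$ is fixed throughout, and we do not claim uniformity in $F$.

The main representation-theoretic input is the linear stabilization theorem of \cite{GLMS}, which is proved by averaging along the Bruhat filtration, as in \cite{FL}. We turn it into a recurrence for matrix coefficients by applying a polynomial in a central element of a Levi subgroup. Such difference operators are used to clear denominators in \cite{FLM,FL}. Recurrences with a linear threshold that depends on the representation were obtained in \cite{AGKS}. Resolution of singularities then transfers the recurrence to the integral. This is Igusa's method \cite{Ig}, in the semialgebraic form due to Denef \cite{De}. It has been combined before with asymptotic expansions of matrix coefficients to prove rationality, without degree bounds (see \cite{Li,SV}).

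\section{Notation}

Boldface letters denote varieties over $F$, and the corresponding ordinary letters their sets of $F$-points. The letters $c$ and $C$ denote positive integers that may change from line to line. They depend only on the groups and the semialgebraic data under consideration, and never on a representation, a vector or the level $n$.

Every connected reductive group $\grp{L}$ is given with a closed embedding $\rho$ into a general linear group, and
\[
K_n=K_n^L=\{g\in L:\rho(g)\equiv1\pmod{\varpi^n}\},\qquad n\ge1.
\]
For subgroups we restrict $\rho$, and for products we take direct sums. For $\grp{G}$ we choose $\rho$ so that $\rho(K_0)$ is integral; then $K_n$ is normal in $K_0$. We write $e_n$ for the operator of averaging over $K_n$ in a smooth representation. We will use two elementary facts.

\begin{itemize}
\item Let $\grp{H}_1\subset\grp{L}$ be an algebraic subgroup, and let $\Sigma\subset L$ be a set such that the maps $\Ad(g):\Lie\grp{H}_1\to\Lie\grp{L}$, $g\in\Sigma$, are uniformly bounded. Then
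\begin{equation}\label{EqContract}
g(H_1\cap K_{n+c})g^{-1}\subset K_n,\qquad g\in\Sigma,\ n\ge1 .
\end{equation}
This is seen by passing to the Lie algebra with the exponential map.

\item Suppose that $\Lie\grp{H}_1+\Lie\grp{H}_2=\Lie\grp{L}$. The product map $H_1\times H_2\to L$ has an analytic, hence Lipschitz, section near the identity that takes $1$ to $(1,1)$. Therefore $K_{n+c}\subset(H_1\cap K_n)(H_2\cap K_n)$. Let $x$ be a vector fixed by $H_2\cap K_n$ in a smooth representation $\pi$ of $L$, and let $\xi$ be a linear form invariant under $H_1\cap K_n$. Then $\xi(\pi(k)x)=\xi(x)$ for $k\in K_{n+c}$, and so
\begin{equation}\label{EqTransversal}
\xi(x)=\xi(e_mx),\qquad m\ge n+c .
\end{equation}
\end{itemize}

For a cocharacter $\lambda$ of $\grp{L}$, let $\grp{U}_\lambda$ be the unipotent subgroup corresponding to the positive weights of $\lambda$ on $\Lie\grp{L}$, and $\bar{\grp{P}}_\lambda$ the parabolic subgroup corresponding to the non-positive weights.

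Let $\grp{A}\subset\grp{L}$ be a split torus. Its non-trivial weights on $\Lie\grp{L}$ cut $X_*(\grp{A})\otimes\R$ into finitely many closed chambers $\cC$. Accordingly, $A$ is the union of the monoids
\[
A^\cC=\grp{A}(\OO)\cdot\{\lambda(\varpi):\lambda\in\cC\cap X_*(\grp{A})\}.
\]
Put $\grp{U}_\cC=\grp{U}_\nu$ and $\bar{\grp{P}}_\cC=\bar{\grp{P}}_\nu$ for $\nu$ in the interior of $\cC$. For $a\in A^\cC$ the maps $\Ad(a)$ are uniformly bounded on $\Lie\grp{U}_\cC$, and the maps $\Ad(a^{-1})$ are uniformly bounded on $\Lie\bar{\grp{P}}_\cC$. If $\lambda\in\cC$, then $\grp{U}_\lambda\subset\grp{U}_\cC$.

A subset of $F^d$ is \emph{semialgebraic} if, for some $N\ge1$, membership in it depends only on the classes in $F/(F^\times)^N$ of the values of finitely many polynomials. A map is semialgebraic if its graph is. These notions extend to varieties by affine charts. Compact open subsets of $L$ and the monoids $A^\cC$ are semialgebraic. So is $H$, being a finite union of cosets of $(\grp{G}^\theta)^\circ(F)$. We need the following standard results.

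\begin{itemize}
\item Projections of semialgebraic sets are semialgebraic \cite{Ma,PR}.
\item Every surjective semialgebraic map has a semialgebraic section \cite{vdD}. In particular, the factors in the Iwasawa, Cartan and polar decompositions below can be chosen semialgebraically.
\item The Zariski closure of the graph of a semialgebraic map defined on a subset of $F^d$ has dimension at most $d$ \cite{SvdD}.
\end{itemize}

\section{The main result}

\begin{theorem}\label{TheoremMain}
Every symmetric pair over $F$ has linear degree growth.
\end{theorem}

We will derive this from a statement in which no involution appears. The map $\kappa$ below allows the two vectors of the matrix coefficient to vary, in an arbitrary way, with a bounded parameter modulo $\varpi^n$.

\begin{theorem}\label{TheoremZeta}
Let $\grp{L}$ be a connected reductive group, $Y\subset F^d$ a semialgebraic set, and let
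\[
g:Y\to L,\qquad \kappa:Y\to\OO^e,\qquad f=(f_1,\dots,f_r):Y\to(F^\times)^r
\]
be semialgebraic maps. There is a constant $C$, and for every irreducible smooth representation $\pi$ of $L$ a non-zero Laurent polynomial $D_\pi$ of degree at most $C$, with the following property. Let $n\ge1$, let
\[
v:(\OO/\varpi^n)^e\to\pi^{K_n},\qquad w:(\OO/\varpi^n)^e\to(\pi^\vee)^{K_n}
\]
be arbitrary maps, and set
\[
Z(s)=\int_Y\pair{\pi(g(y))v(\kappa(y))}{w(\kappa(y))}\prod_i\abs{f_i(y)}^{s_i}\,dy .
\]
Then, on the set of $s$ where the integral converges absolutely, $D_\pi(z)Z(s)$ agrees with a Laurent polynomial of degree at most $Cn$.
\end{theorem}

The link between the two theorems is the next lemma. Its first assertion is the polar decomposition of Benoist and Oh \cite[Theorem 1.1]{BO}. The second is an observation from \cite{KT,La}, with the level recorded.

\begin{lemma}\label{LemmaPolar}
Let $(L,H')$ be a symmetric pair with involution $\vartheta$. There are finitely many split tori $\grp{A}_i\subset\grp{L}$ inverted by $\vartheta$, and a compact open set $\Omega\subset L$, such that $L=\bigcup_iH'A_i\Omega$.

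Moreover, there is a constant $c$ with the following property. Let $\pi$ be a smooth representation of $L$, let $v\in\pi^{K_n}$, and let $\ell$ be a linear form invariant under $H'\cap K_n$. Then
\[
\ell(\pi(b)v)=\ell(e_{n+c}\pi(b)v),\qquad b\in\bigcup_iA_i\Omega .
\]
\end{lemma}

\begin{proof}
Write $b=a\omega$ with $\omega\in\Omega$ and $a\in A_i^\cC$. There are finitely many pairs $(i,\cC)$. By \eqref{EqContract}, applied to the elements $b^{-1}$, the vector $\pi(b)v$ is fixed by $\bar P_\cC\cap K_{n+c}$. The involution changes the sign of every weight of $\grp{A}_i$. Hence for $X\in\Lie\grp{U}_\cC$ we have
\[
X=(X+\vartheta X)-\vartheta X\in\Lie\grp{L}^\vartheta+\Lie\bar{\grp{P}}_\cC .
\]
We may therefore apply \eqref{EqTransversal} with $\grp{H}_1=(\grp{L}^\vartheta)^\circ$ and $\grp{H}_2=\bar{\grp{P}}_\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
We first express \eqref{EqPeriod} in coordinates. Let $\Psi(h)$ be its integrand. Let $\grp{O}$ be the $\grp{G}^\theta$-orbit of the point $o=\grp{P}u$ of $\grp{P}\bs\grp{G}$. It is a smooth variety of some pure dimension $d$. The map $h\mapsto oh$ is a submersion from $H$ onto an open semialgebraic subset $X$ of $\grp{O}(F)$, and it identifies $X$ with $(H\cap u^{-1}Pu)\bs H$. Fix a non-zero $d$-form $\beta$ on the tangent space at $o$. The density $\Psi(h)\abs{h_*\beta}$ at $oh$ depends only on $oh$, and \eqref{EqPeriod} is a constant multiple of its integral over $X$.

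Cover $\grp{O}$ by finitely many open subvarieties that are \'etale over affine $d$-space. The fibers of these \'etale maps have bounded cardinality. By choosing sections repeatedly, we cut $X$ into finitely many semialgebraic pieces, each of which is mapped bijectively onto a set $Y\subset F^d$. For each piece choose a semialgebraic map $h:Y\to H$ such that $oh(y)$ is the point of the piece above $y$. Then \eqref{EqPeriod} is, up to a constant, a finite sum of integrals
\begin{equation}\label{EqPiece}
\int_Y\Psi(h(y))\abs{j(y)}\,dy ,
\end{equation}
where $j=h(y)_*\beta/(dy_1\wedge\dots\wedge dy_d)$ is a semialgebraic map to $F^\times$. It suffices to treat one such integral.

Apply the Iwasawa decomposition of $G$, and Lemma \ref{LemmaPolar} for $(M,M_u)$. We obtain semialgebraic functions $m$, $b$, $k$ of $y$ with
\[
uh(y)\in Umbk,\qquad m\in M_u,\quad b\in\bigcup_iA_i\Omega,\quad k\in K_0 .
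\]
After a further finite partition of $Y$ we have $u^{-1}mu\,h(y)^{-1}=h_0h_1(y)$, where $h_0\in H$ is constant and $h_1(y)\in(\grp{G}^\theta)^\circ(F)$. Modulus characters are absolute values of rational characters. Hence there is a semialgebraic map $f_0:Y\to F^\times$ with
\[
\delta_P(mb)^{1/2}\delta_u(m)\abs{j(y)}=\abs{f_0(y)}^{1/2}.
\]
None of these choices involves $\sigma$, $\eta$, $\ell$, $\varphi$ or $n$.

Now let $\varphi\in I(\sigma)^{K_n}$, with $\eta$ trivial on $H\cap K_n$. Since $K_n$ is normal in $K_0$, the vector $\varphi(k)$ is fixed by $K_n^M$. It depends only on $\rho(k)$ modulo $\varpi^n$. The form $\ell$ is invariant under $M_u\cap K_{n+c}$. By Lemma \ref{LemmaPolar}, after increasing $c$, the smooth linear form $w=\ell\circ e_{n+c}$ on $\sigma$ satisfies
\[
\Psi(h(y))\abs{j(y)}=\eta(h_0)\,\pair{\sigma(b)\varphi(k)}{w}\,\eta(h_1(y))\abs{f_0(y)}^{1/2}\prod_i\abs{\chi_i(mb)}^{s_i}.
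\]
Thus \eqref{EqPiece} is $\eta(h_0)$ times an integral as in Theorem \ref{TheoremZeta}, of level $n+c$, for the data
\begin{gather*}
\grp{L}=\grp{M}\times(\grp{G}^\theta)^\circ\times\GL_1,\qquad \pi=\sigma\otimes\eta\otimes\abs{\cdot}^{1/2},\\
g=(b,h_1,f_0),\qquad \kappa=\rho(k),\qquad f_i=\chi_i(mb).
\end{gather*}
We take for $D$ the product of the polynomials $D_\pi$ over the finitely many pieces. The required identity holds on the non-empty open set where \eqref{EqPeriod} converges absolutely, and hence as an identity of rational functions.
\end{proof}

The rest of this section is devoted to Theorem \ref{TheoremZeta}. We use the following part of \cite[Theorem 1.7]{GLMS}.

\begin{theorem}[Glazer--Lapid--Mao--Shusterman]\label{TheoremStab}
Let $\lambda$ be a non-central cocharacter of $\grp{L}$. There is a constant $c$ such that for every smooth representation $\pi$ of $L$, every $n\ge1$, and every $x\in\pi^{K_n}$ with zero image in the Jacquet module $\pi_{U_\lambda}$, we have
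\[
e_n\pi(\lambda(\varpi)^k)x=0\qquad\text{for all }k\ge cn .
\]
\end{theorem}

In \cite{GLMS} this is stated for standard parabolic subgroups and a particular tower $K'_n$. The form above follows by conjugation, since any fixed conjugate of that tower satisfies $K'_{n+c}\subset K_n$.

We write $E$ for the shift operator on sequences, $(E\gamma)(k)=\gamma(k+1)$. In the next lemma it is important that the threshold does not depend on $a$.

\begin{lemma}\label{LemmaRecurrence}
Let $\grp{A}\subset\grp{L}$ be a split torus, $\cC$ a chamber, and $\lambda\in\cC\cap X_*(\grp{A})$. There is a constant $C$, and for each irreducible $\pi$ a monic polynomial $Q$ of degree at most $C$ with $Q(0)\ne0$, with the following property. For all $n\ge1$, $v\in\pi^{K_n}$, $w\in(\pi^\vee)^{K_n}$ and $a\in A^\cC$, the operator $Q(E)$ annihilates the sequence
\[
k\mapsto\pair{\pi(a\lambda(\varpi)^k)v}{w},\qquad k\ge Cn .
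\]
\end{lemma}

\begin{proof}
Put $t=\lambda(\varpi)$. If $\lambda$ is central, then $\pi(t)$ is a scalar and we can take $Q$ linear. Assume that $\lambda$ is not central.

The length of $\pi_{U_\lambda}$ as a representation of the centralizer of $\lambda$ is bounded in terms of $\grp{L}$ \cite[\S2]{BZ}. The element $t$ is central in that group, so it acts by a non-zero scalar on each composition factor. Let $Q$ be the monic polynomial whose roots are these scalars, counted with multiplicity. The vector $x=Q(\pi(t))v$ has zero image in $\pi_{U_\lambda}$. It is fixed by $K_{n+c}$, because the degree of $Q$ is bounded. We must show that $\xi(\pi(t^k)x)=0$ for $k\ge Cn$, where $\xi=w\circ\pi(a)$.

By \eqref{EqContract} there is $n'=n+c$, with $c$ independent of $a$ and of $k\ge0$, such that $\pi(t^k)x$ is fixed by $\bar P_\lambda\cap K_{n'}$ and $\xi$ is invariant under $U_\lambda\cap K_{n'}$. By \eqref{EqTransversal},
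\[
\xi(\pi(t^k)x)=\xi(e_m\pi(t^k)x)
\]
for $m=n'+c$, and we may assume that $K_m$ fixes $x$. By Theorem \ref{TheoremStab} the right-hand side vanishes for $k\ge cm$, hence for $k\ge Cn$.
\end{proof}

Next we put the semialgebraic data in monomial form. Let $\OO_*=\OO-\{0\}$. A \emph{unit} will mean an analytic function $\epsilon:\OO^d\to F^\times$ of constant absolute value. Units are Lipschitz, by compactness.

\begin{lemma}\label{LemmaMonomial}
Let $\psi_1,\dots,\psi_l$ be semialgebraic functions on a semialgebraic set $Y\subset F^d$. There are an integer $N\ge1$ and finitely many pairs $(\tau,B)$, consisting of an analytic map $\tau:\OO_*^d\to F^d$ and a non-empty set $B\subset\OO_*^d$, such that the following holds.
\begin{enumerate}
\item Whether $t\in\OO_*^d$ lies in $B$ depends only on the classes of its coordinates modulo $(F^\times)^N$.
\item Each $\tau$ maps $B$ injectively into $Y$, and the sets $\tau(B)$ partition $Y$ up to a null set.
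\item The Jacobian of $\tau$ is a unit times a Laurent monomial in $t$. On $B$, each $\psi_i\circ\tau$ is either zero or of this form.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\subset F^{d+l}$ be the graph of $(\psi_1,\dots,\psi_l)$. Choose $N$ and finitely many polynomials whose classes in $F/(F^\times)^N$ determine membership in $\Gamma$. Include the last $l$ coordinate functions among them. The Zariski closure of $\Gamma$ has dimension at most $d$. Its subvarieties that do not dominate affine $d$-space project to null sets and can be discarded.

Let $\grp{V}$ be a dominant irreducible component. Choose a dense open subset $\grp{V}_0$ that is \'etale over affine $d$-space and meets no other component, and on which each of our polynomials is zero or invertible. By \cite{Hi}, $\grp{V}_0$ is the complement of a strict normal crossings divisor in a smooth projective variety $\grp{W}$. Near each point of the compact manifold $\grp{W}(F)$ there are analytic coordinates $t_1,\dots,t_d$ in which the divisor is contained in $\{t_1\cdots t_d=0\}$. In these coordinates the non-zero polynomials and the Jacobian $dy/dt$ are Laurent monomials times non-vanishing analytic functions.

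Subdividing and rescaling as in \cite{De,Ig}, we partition $\grp{W}(F)$ into finitely many such charts, each equal to $\OO^d$, on which the non-vanishing factors have constant absolute value and constant class modulo $(F^\times)^N$. In each chart let $\tau$ be the projection to $F^d$, and let $B$ be the set of points of $\OO_*^d$ that lie in $\Gamma$. Discard the charts with $B$ empty. Then (1) and (3) hold. Since $\Gamma\to Y$ is a bijection and only null sets were removed, (2) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremZeta}]
We first reduce to the case where $g$ takes values in a chamber. By the Cartan decomposition, $L=\Omega A^\cC\Omega$ for a maximal split torus $\grp{A}$, a chamber $\cC$ and a compact open set $\Omega$. Write $g=\omega_1a\omega_2$ with semialgebraic factors. The matrix coefficient becomes
\[
\pair{\pi(a)\,\pi(\omega_2)v(\kappa)}{\pi^\vee(\omega_1^{-1})w(\kappa)} .
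\]
For a suitable $c$, the vectors $\pi(\omega_2)v(\kappa)$ and $\pi^\vee(\omega_1^{-1})w(\kappa)$ are fixed by $K_{n+c}$ and depend only on $\kappa$, $\rho(\omega_1)$ and $\rho(\omega_2)$ modulo $\varpi^{n+c}$. Append to $\kappa$ the entries of $\rho(\omega_1)$ and $\rho(\omega_2)$, scaled to be integral, and increase $n$ by a constant. We may then assume that $g=a$ takes values in $A^\cC$.

Identify $A$ with a power of $F^\times$, and apply Lemma \ref{LemmaMonomial} to the coordinates of $a$, $\kappa$ and $f$. It suffices to treat the contribution $Z_B(s)$ of a single pair $(\tau,B)$. We omit $\tau$ from the notation. On $B$ we have
\[
a(t)=\epsilon(t)\prod_{j=1}^d\lambda_j(t_j),
\]
with cocharacters $\lambda_j$ of $\grp{A}$ and an analytic map $\epsilon:\OO^d\to A$.

The non-empty set $B$ is stable under multiplication of any one coordinate by $\varpi^N$. Hence a Laurent monomial that is bounded on $B$ has non-negative exponents. Applying this to $\alpha(a(t))$, for the weights $\alpha$ of $\grp{A}$ on $\Lie\grp{U}_\cC$, we find that $\lambda_j\in\cC$ for every $j$. Applying it to the coordinates of $\kappa$, we find that $\kappa$ extends from $B$ to an analytic, hence Lipschitz, map on $\OO^d$.

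Put $\Phi(t)=\pair{\pi(a(t))v(\kappa(t))}{w(\kappa(t))}$ for $t\in B$, and $\Phi(t)=0$ otherwise. Set
\[
\gamma(k)=\int_{(\OO^\times)^d}\Phi(\varpi^{k_1}x_1,\dots,\varpi^{k_d}x_d)\,dx,\qquad k\in\Z_{\ge0}^d .
\]
Since the $f_i$ and the Jacobian are units times monomials, there are $m_0,\dots,m_d\in\Z^r$ and $\nu_0,\dots,\nu_d\in\Z$, depending only on the chart, such that
\begin{equation}\label{EqSeries}
Z_B(s)=X_0\sum_k\gamma(k)X_1^{k_1}\cdots X_d^{k_d},\qquad X_j=q^{-\nu_j}z^{m_j}.
\end{equation}
The series converges absolutely wherever the integral does.

We claim that $\gamma$ satisfies a recurrence in each variable. Fix $j$. Let $t\in B$ with $\val(t_j)=k_j\ge n+c$. For $i\ge0$ let $t^{(i)}\in B$ be obtained from $t$ by multiplying $t_j$ by $\varpi^{Ni}$. Then $t^{(i)}\equiv t\pmod{\varpi^{k_j}}$. For $c$ large enough, the Lipschitz property gives
\[
\kappa(t^{(i)})\equiv\kappa(t)\pmod{\varpi^n},\qquad \epsilon(t^{(i)})\in\epsilon(t)(A\cap K_n).
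\]
Consequently
\begin{equation}\label{EqFrozen}
\Phi(t^{(i)})=\pair{\pi(a'\lambda_j(\varpi)^{k_j+Ni})v'}{w'},
\end{equation}
where
\[
a'=\lambda_j(\varpi^{-k_j}t_j)\prod_{l\ne j}\lambda_l(t_l)\in A^\cC,\qquad
v'=\pi(\epsilon(t))v(\kappa(t)),\qquad w'=w(\kappa(t)).
\]
These three objects do not depend on $i$, and $v'$, $w'$ are fixed by $K_{n+c}$.

Let $Q_j(X)=\prod_\alpha(X-\alpha)$ be the polynomial that Lemma \ref{LemmaRecurrence} attaches to $\pi$ and $\lambda_j$. It divides $\prod_\alpha(X^N-\alpha^N)$, which is a polynomial in $X^N$. Apply the lemma to \eqref{EqFrozen} and integrate over $(\OO^\times)^d$, noting that $t\notin B$ implies $t^{(i)}\notin B$. Writing $E_j$ for the shift in $k_j$, we obtain
\begin{equation}\label{EqRecurrence}
\Bigl(\prod_\alpha(E_j^N-\alpha^N)\gamma\Bigr)(k)=0\qquad\text{whenever }k_j\ge Cn .
\end{equation}
There is no condition on the other coordinates of $k$. This proves the claim.

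Some factors in \eqref{EqRecurrence} must be removed, since they would make the denominator vanish identically. We may assume that $Z(s)$ converges absolutely for some $s$. Suppose that $m_j=0$, so that $X_j=q^{-\nu_j}$. Convergence of \eqref{EqSeries} gives $\gamma(k)=o(q^{\nu_jk_j})$ as $k_j\to\infty$, the other coordinates being fixed. Apply to $\gamma$ only those factors in \eqref{EqRecurrence} for which $\alpha^N\ne q^{N\nu_j}$. The resulting sequence is still $o(q^{\nu_jk_j})$, and for $k_j\ge Cn$ it is annihilated by a power of $E_j^N-q^{N\nu_j}$. In this range, on each residue class modulo $N$, it is therefore $q^{\nu_jk_j}$ times a polynomial in $k_j$ that tends to zero. Hence it vanishes. Thus, if $m_j=0$, then \eqref{EqRecurrence} remains true without the roots $\alpha$ satisfying $\alpha^N=q^{N\nu_j}$.

Let $S_j$ be the multiset of the remaining roots of $Q_j$, consisting of all of them if $m_j\ne0$. It depends only on $\pi$ and the chart. Regard $X_1,\dots,X_d$ for a moment as independent variables. By \eqref{EqRecurrence}, the formal power series
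\[
\prod_{j=1}^d\prod_{\alpha\in S_j}(1-\alpha^NX_j^N)\cdot\sum_k\gamma(k)X_1^{k_1}\cdots X_d^{k_d}
\]
has degree less than $Cn+N\abs{S_j}$ in $X_j$, for every $j$. It is thus a polynomial of degree $O(n)$. Now substitute $X_j=q^{-\nu_j}z^{m_j}$. The double product becomes a Laurent polynomial in $z$ of bounded degree, and it is non-zero by the choice of the $S_j$. By \eqref{EqSeries}, its product with $Z_B(s)$ is a Laurent polynomial of degree at most $Cn$. We take for $D_\pi$ the product of these denominators over all charts.
\end{proof}

\begin{remark}\label{RemarkSharp}
The order $n$ in Theorem \ref{TheoremMain} cannot be lowered. Let $\grp{G}=\GL_2$ and $K_0=\GL_2(\OO)$. Let $\theta$ be conjugation by $\operatorname{diag}(1,-1)$, let $\grp{P}$ be the upper triangular subgroup, and let $u=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$. Take $\sigma$ and $\eta$ trivial, and let $\chi_1$ be the positive root. Then $\varphi$ is a function on the projective line, and up to normalization
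\[
J(\varphi,\ell,s)=\int_{F^\times}\varphi([t:1])\left(\frac{\abs{2t}}{\max(\abs{t},1)^2}\right)^{s+1/2}d^\times t .
\]
The characteristic function of the class $t\equiv\varpi^{n-1}\pmod{\varpi^n}$ is fixed by $K_n$. Its period is a non-zero multiple of $z^{n-1+\val(2)}$.
\end{remark}

\begin{remark}\label{RemarkOperators}
Let $\grp{P}'$ be another parabolic subgroup with Levi subgroup $\grp{M}$. The standard intertwining operator $M_{P'|P}$ is given by an integral over a unipotent group. By the Iwasawa decomposition, its matrix coefficients on $I(\sigma)^{K_n}$ are finite sums of integrals as in Theorem \ref{TheoremZeta}, all with the same semialgebraic data. Hence they have a common denominator of bounded degree and numerators of degree $O(n)$. This recovers the bound of \cite{FL,GLMS} for a fixed field.
\end{remark}

\section{Test vectors and functional equations}

Let $\pi$ be an irreducible representation of $G$ and let $\ell\in\Hom_H(\pi,\eta)$. Following \cite{KT}, we call $(\pi,\ell)$ \emph{relatively cuspidal} if all the functions $g\mapsto\ell(\pi(g)v)$ have compact support modulo $Z(G)H$. Fix a norm on the endomorphisms of $\Lie\grp{G}$, and let $G(R)$ be the set of $g\in G$ with $\lVert\Ad(g)\rVert\le q^R$.

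\begin{corollary}\label{CorTest}
For every symmetric pair $(G,H)$ there is a constant $C$ with the following property. Let $\pi$ be irreducible with $\pi^{K_n}\ne0$, let $\eta$ be trivial on $H\cap K_n$, and let $0\ne\ell\in\Hom_H(\pi,\eta)$.
\begin{enumerate}
\item The restriction of $\ell$ to $\pi^{K_{Cn}}$ is non-zero.
\item If $(\pi,\ell)$ is relatively cuspidal and $v\in\pi^{K_n}$, then $g\mapsto\ell(\pi(g)v)$ is supported in $H\cdot G(Cn)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For each of the finitely many tori $\grp{A}$ in Lemma \ref{LemmaPolar}, and each chamber $\cC$, fix generators $\lambda_1,\dots,\lambda_l$ of the monoid $\cC\cap X_*(\grp{A})$. Every coset in $H\bs G$ has a representative
\[
b(k)=a_0\prod_j\lambda_j(\varpi)^{k_j}\,\omega,\qquad a_0\in\grp{A}(\OO),\quad k\in\Z_{\ge0}^l,\quad\omega\in\Omega .
\]
Let $0\ne v\in\pi^{K_n}$. Fix $\grp{A}$, $\cC$, $a_0$ and $\omega$, and put $\gamma(k)=\ell(\pi(b(k))v)$. By Lemmas \ref{LemmaPolar} and \ref{LemmaRecurrence} we have $(Q_j(E_j)\gamma)(k)=0$ for $k_j\ge Cn$, where $Q_j$ is monic of bounded degree and $Q_j(0)\ne0$.

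Since $\pi$ is irreducible, one of the functions $\gamma$ is non-zero. Choose $k$ with $\gamma(k)\ne0$ and $\sum_jk_j$ minimal. The recurrences force $k_j<Cn+\deg Q_j$ for all $j$. The entries of $\rho(b(k))^{\pm1}$ are then at most $q^{Cn}$ in absolute value, so $\pi(b(k))v$ is fixed by $K_{n+2Cn}$. This proves (1).

For (2), suppose that $\lambda_j$ is not central, and let $k_j\to\infty$ with the other coordinates fixed. The element $a=b(k)\omega^{-1}$ satisfies $\theta(a)^{-1}a=a^2$, and $\Ad(a^2)$ tends to infinity. Hence $b(k)$ leaves every set that is compact modulo $Z(G)H$, and $\gamma(k)$ is eventually zero. Since $Q_j(0)\ne0$, the recurrence can be run backwards, and $\gamma(k)=0$ for all $k_j\ge Cn$. The central $\lambda_j$ do not affect $\Ad(b(k))$. Thus $\gamma(k)\ne0$ implies $b(k)\in G(Cn)$.
\end{proof}

When the space of equivariant forms on the induced representation is generically one-dimensional, intertwining periods satisfy scalar functional equations (see \cite{FLO} for examples). We finish by bounding the degree of the proportionality factor in terms of the level of $\sigma$.

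Keep the notation of the introduction. Let $\grp{P}'$ be a second parabolic subgroup with Levi subgroup $\grp{M}$. Let $u'$ be an admissible element such that $\theta_{u'}$ and $\theta_u$ act in the same way on the rational characters of $\grp{M}$. Denote by $J'$ the intertwining periods attached to $\grp{P}'$ and $u'$.

\begin{corollary}\label{CorGamma}
There is a constant $C$, independent of $\sigma$, $\eta$, $\ell$ and $\ell'$, with the following property. Suppose that the standard operator $M_{P'|P}(s)$ for $\sigma\otimes\abs{\chi}^s$ is regular at generic $s\in\C^r$, that $\ell\ne0$, and that
\[
J'(M_{P'|P}(s)\varphi,\ell',s)=\Gamma(s)J(\varphi,\ell,s),\qquad\varphi\in I(\sigma),
\]
for a meromorphic function $\Gamma$. If $\sigma^{K_n^M}\ne0$ and $\eta$ is trivial on $H\cap K_n$, then $\Gamma$ is the quotient of a Laurent polynomial in $z$ of degree at most $Cn$ by one of degree at most $C$.
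\end{corollary}

\begin{proof}
We construct a vector of level $O(n)$ whose period is a monomial. By Corollary \ref{CorTest} for $(M,M_u)$, there is a vector $v$ with $\ell(v)\ne0$ that is fixed by $K^M_{n'}$, where $n\le n'\le Cn$. The orbit map $h\mapsto Puh$ is a submersion onto its orbit, so it has a Lipschitz local section. Hence there is a constant $c$ such that, for all $m>c$,
\[
PuH\cap PuK_m\subset Pu(H\cap K_{m-c}).
\]
Choose $m=n'+O(1)$ such that $m-c\ge n$ and the compact group $P\cap uK_{m-c}u^{-1}$ fixes $v$. Write $u=p_0k_0$ with $p_0\in P$ and $k_0\in K_0$. Define $\varphi_s$ to be zero outside $PuK_m$, and put
\[
\varphi_s(puk)=\delta_P(p)^{1/2}\abs{\chi(pp_0)}^s\sigma(p)v,\qquad p\in P,\ k\in K_m .
\]
Its restriction $\varphi$ to $K_0$ is independent of $s$ and lies in $I(\sigma)^{K_m}$.

The support of the integrand in \eqref{EqPeriod} is represented by elements $h\in H\cap K_{m-c}$ with $uh=puk$, $k\in K_m$. For these we have $\eta(h)=1$ and $p\in P\cap uK_{m-c}u^{-1}$. Therefore
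\[
J(\varphi,\ell,s)=V\,\ell(v)\abs{\chi(p_0)}^s
\]
with a constant $V>0$. This is a non-zero monomial of bounded degree.

By Remark \ref{RemarkOperators}, on the full space of unramified twists we have
\[
D_1\cdot M_{P'|P}\varphi=R .
\]
Here $D_1\ne0$ has bounded degree, and $R$ is a Laurent polynomial of degree $O(n)$ whose coefficients are $K_m$-fixed vectors. We restrict this identity to the twists $\abs{\chi}^s$. If $D_1$ vanishes identically there, we first apply a partial derivative in the twisting parameters, of minimal order such that the derivative of $D_1$ does not vanish identically there. By Leibniz's rule and the generic regularity of $M_{P'|P}(s)$, the restricted identity has the same form and the same degree bounds. Applying Theorem \ref{TheoremMain} for $J'$ to each coefficient of $R$, and dividing by the monomial $J(\varphi,\ell,s)$, we obtain the assertion.
\end{proof}

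\end{document}
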